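\documentclass[12pt]{amsart}

\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bH{{\mathbb H}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\fm{{\mathfrak m}}
\newcommand\Aut{{\rm Aut}}
\newcommand\Cl{{\rm Cl}}
\newcommand\GL{{\rm GL}}
\newcommand\Hilb{{\rm Hilb}}
\newcommand\Num{{\rm N}^1}
\newcommand\Pic{{\rm Pic}}
\newcommand\SL{{\rm SL}}
\newcommand\Spec{{\rm Spec}}

\numberwithin{equation}{section}

\title[Automorphism groups in higher complexity]
{Components of automorphism groups in higher complexity}
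\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The complexity of a normal projective variety $X$ is the smallest
codimension of an orbit of a linear algebraic group acting on $X$.
We prove that the group of components of $\Aut(X)$ embeds, up to a
finite kernel, into that of a projective variety whose dimension is
the complexity of $X$. In complexity two, over the algebraic closure
of a finite field, this group is a geometrically finite Kleinian group
up to a finite kernel. In particular it is finitely presented, with no
restriction on the dimension, the singularities or the characteristic.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

The automorphisms of a projective variety $X$ over an algebraically
closed field $k$ form a smooth group scheme $\Aut(X)$. It is an
extension of a countable group $\pi_0 \Aut(X)$ by a connected algebraic
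group $\Aut(X)^0$. Questions on the finiteness properties of
$\pi_0 \Aut(X)$ go back at least to Mazur \cite{Mazur}, and Lesieutre
\cite{Lesieutre} showed that this group need not be finitely generated.

On the other hand, $\pi_0 \Aut(X)$ is known to be small when a linear
algebraic group acts with large orbits. Assume that $X$ is normal, and
define its \emph{complexity} $c(X)$ as the transcendence degree of
$k(X)^G$, where $G$ is the largest connected linear algebraic subgroup
of $\Aut(X)$. Then $\pi_0 \Aut(X)$ is finite if $c(X) \leq 1$. This is
a theorem of Brion \cite{Br19, Br20}, extending work of Harbourne
\cite{Harbourne} on rational surfaces and of Fu and Zhang \cite{FZ} on
complex manifolds. The present paper deals with higher complexity,
where infinite groups of components occur.

Our first result holds for any connected linear algebraic subgroup
$G \subset \Aut(X)$. Let $N$ be its normalizer and $K := k(X)^G$.
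By a \emph{good model} we mean a diagram
\[ X \stackrel{g}{\longleftarrow} X' \stackrel{f}{\longrightarrow} Y \]
of normal projective $N$-varieties and equivariant morphisms, where
$g$ is birational, and $f$ is equidimensional and identifies $k(Y)$
with $K$.

\begin{theorem}\label{thm:rel}
Let $X$ be a normal projective variety, $G \subset \Aut(X)$ a connected
linear algebraic subgroup, and $N$ its normalizer. Good models exist,
and each of them has the following properties.
\begin{enumerate}
\item[{\rm (i)}] Some $f$-ample class $M \in \Pic(X')_{\bQ}$ is fixed
by $N$.
\item[{\rm (ii)}] We have
$\Pic(X')_{\bQ} = f^* \Pic(Y)_{\bQ} \oplus W$, where $W$ is a
finite-dimensional $N$-stable subspace on which $N$ acts through
a finite group.
\item[{\rm (iii)}] The homomorphism $\pi_0(N) \to \GL(\Num(Y))$ has
finite kernel.
\end{enumerate}
In particular, there is a normal projective variety $Y$ of dimension
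$c(X)$ and a homomorphism $\pi_0 \Aut(X) \to \pi_0 \Aut(Y)$ with finite
kernel.
\end{theorem}

The last assertion is obtained by taking $G$ maximal, so that
$N = \Aut(X)$. It gives back Brion's theorem, since $Y$ is a point or
a smooth curve when $c(X) \leq 1$.

We prove Theorem \ref{thm:rel} in Section \ref{sec:rel}. The idea of
looking for an invariant positive line bundle by means of the generic
fiber is taken from \cite{Br20}, where a big line bundle is built from
the Tits morphism. We obtain a relatively ample one by another route,
using jet bundles on the generic orbit. The variety $Y$ is a Hilbert
quotient, a construction used for instance in \cite{Kapranov}.

If $c(X) = 2$, then Theorem \ref{thm:rel} and the Hodge index theorem
make $\pi_0 \Aut(X)$ act properly on a real hyperbolic space. Our main
result describes this action for varieties defined over a finite field.

\begin{theorem}\label{thm:two}
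Let $k$ be the algebraic closure of a finite field, and $X$ a normal
projective variety with $c(X) \leq 2$. Then the quotient of
$\pi_0 \Aut(X)$ by a finite normal subgroup is a geometrically finite
group of isometries of a real hyperbolic space. In particular,
$\pi_0 \Aut(X)$ is finitely presented and has finitely many conjugacy
classes of finite subgroups.
\end{theorem}

The hypothesis holds for every normal projective variety of dimension
$n$ with a faithful action of a torus of dimension $n-2$, and for
every normal projective surface. The closest earlier result is due to
Oguiso: over $\overline{\bF}_p$ with $p$ odd, the group $\pi_0 \Aut(X)$
is finitely generated for every smooth non-rational surface
\cite[Thm.~2.4]{Oguiso}. His proof goes through the classification of
surfaces and the known results on K3 and Enriques surfaces, and then
uses the finiteness of sets of $\bF_q$-points. For several classes of
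surfaces, Kikuta \cite{Kikuta} has deduced geometric finiteness from
the cone conjecture; see also \cite{Totaro}. We use neither
classification nor the cone conjecture. Instead we show that $X'$ has
polarizations of bounded degree all along the thick part of the convex
hull of an orbit, and then count $\bF_q$-points in a bounded family.

The assumption on $k$ cannot be dropped. There are smooth projective
surfaces $S$ such that $\Aut(S)$ is discrete and not finitely generated,
over $\bC$ \cite{DO} (even rational ones, see \cite{DOYZ}) and over
every algebraically closed field of odd characteristic $p$ other than
$\overline{\bF}_p$ \cite[Thm.~1.1]{Oguiso}. The products
$S \times \bP^m$ have complexity two and the same group of components.

Section \ref{sec:two} contains the proof of Theorem \ref{thm:two}. It
also contains that of the next statement, which replaces the dimension
with the complexity in bounds of Dinh and Sibony \cite{DS} and of
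Cantat and Zeghib \cite{Cantat, CZ}.

\begin{corollary}\label{cor:bounds}
Let $X$ be a normal complex projective variety.
\begin{enumerate}
\item[{\rm (i)}] If $\Aut(X)$ contains a copy of $\bZ^r$, $r \geq 1$,
whose non-trivial elements have spectral radius $> 1$ on $\Num(X)$,
then $r \leq c(X) - 1$.
\item[{\rm (ii)}] If a subgroup of finite index of $\SL_m(\bZ)$,
$m \geq 3$, acts on $X$ with infinite image in $\pi_0 \Aut(X)$,
then $m \leq c(X)$.
\end{enumerate}
\end{corollary}

Both bounds are attained by products of a projective space with a
power of an elliptic curve.

We have not been able to decide whether $\pi_0 \Aut(X)$ is finitely
presented for \emph{all} projective varieties over $\overline{\bF}_p$.
The restriction on the complexity enters our argument through the
Hodge index theorem and the adjunction formula on the quotient.

\medskip

\noindent
{\bf Notation and conventions.}
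Unless stated otherwise, $k$ is algebraically closed of any
characteristic. Varieties are integral, and closed subgroups of
$\Aut(X)$ are reduced. Line bundles are written additively. We denote
by $\Cl(X)$ the divisor class group and by $\Num(X)$ the lattice of
line bundles modulo numerical equivalence. For $f : X' \to Y$, we denote
by $\Num(X'/Y)$ the quotient of $\Pic(X')$ by the line bundles of
degree $0$ on all curves contracted by $f$. We will use the standard
fact that $\pi_0 \Aut(X)$ acts on $\Num(X)$ with finite kernel
(see \cite[Thm.~2.10]{Br18}).

\section{Proof of Theorem \ref{thm:rel}}
\label{sec:rel}

Let $c$ be the transcendence degree of $K$, and $d := \dim(X) - c$.
As $G$ is connected, $K$ is algebraically closed in $k(X)$. So every
good model satisfies $f_* \cO_{X'} = \cO_Y$, and the fibers of $f$ are
connected of dimension $d$.

\medskip \noindent
{\bf Step 1.} There exists a good model.

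\begin{proof}
Let $Z$ be the closure of the image of the diagonal morphism
$\Spec\, k(X) \to X \times \Spec\, K$. This is a subvariety of $X_K$ of
dimension $d$, and it defines a morphism $\Spec\, K \to \Hilb(X)$
which commutes with the action of $N(k)$. So the closure $Y_0$ of its
image is a projective $N$-variety with $k(Y_0) \subset K$, and we
obtain an equivariant dominant rational map $X \dashrightarrow Y_0$.
The graph $X_0 \subset X \times Y_0$ of this map is contained in the
universal family, because its generic point is. Hence all fibers of
$X_0 \to Y_0$ have dimension at most $d$. It follows that
$\dim(Y_0) \geq c$, and so $K$ is the algebraic closure of $k(Y_0)$
in $k(X)$.

Let $X'$ be the normalization of $X_0$, and $X' \to Y \to Y_0$ the Stein
factorization. Both constructions commute with the smooth base change
$N \to \Spec\, k$, so that $N$ acts on $X'$ and $Y$. We have
$k(Y) = K$, and the fibers of $X' \to Y$ have dimension at most $d$.
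Hence they have pure dimension $d$.
\end{proof}

From now on we work with an arbitrary good model.

\medskip \noindent
{\bf Step 2.} Let $\eta = \Spec\, K$ and $\bar{\eta} = \Spec\, \bar{K}$.
The generic fiber $X'_{\eta}$ is normal. It is geometrically integral,
since $k(X)$ is separable over the field of invariants $K$. By
Rosenlicht's theorem, $G_{\bar{K}}$ has an open orbit $U$ in
$X'_{\bar{\eta}}$ (see the proof of \cite[Lem.~6]{Br20} for these facts).
This orbit is unique, and hence is the preimage of an $N(k)$-stable
open subset $U_{\eta} \subset X'_{\eta}$.

\begin{lemma}\label{lem:jets}
There is a subgroup $N_1 \subset N(k)$ of finite index with the following
property: for all $\gamma \in N_1$ and $D \in \Cl(X')_{\bQ}$, the class
$\gamma^* D - D$ is a rational combination of prime divisors disjoint
from $U_{\eta}$.
\end{lemma}

\begin{proof}
Let $\bar{G}$ be the quotient of $G_{\bar{K}}$ by the scheme-theoretic
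kernel of its action on $U$. Choose $u \in U(\bar{K})$ and write
$U = \bar{G}/H$, where the stabilizer $H$ of $u$ may be non-reduced.
Taking the fiber at $u$ identifies $\bar{G}$-linearized vector bundles
on $U$ with finite-dimensional $H$-modules. Every line bundle on $U$ has
a linearizable positive multiple \cite[Cor.~1.6]{GIT}, and the character
group of $H$ is finitely generated. So $\Pic(U)_{\bQ}$ is spanned by the
line bundles associated with finitely many characters
$\chi_1, \ldots, \chi_s$.

The kernels of the actions of $H$ on $\cO_{U,u}/\fm_u^{i+1}$ form a
decreasing sequence of subgroup schemes, which stabilizes. Its limit
has a fixed point scheme containing all infinitesimal neighborhoods of
$u$, and hence equal to $U$. So $J := \cO_{U,u}/\fm_u^{i+1}$ is a
faithful $H$-module for some $i$. By \cite[3.5]{Waterhouse}, there is
a finite direct sum $T$ of modules
$J^{\otimes a} \otimes (J^{\vee})^{\otimes b}$ having
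$\chi_1, \ldots, \chi_s$ among its composition factors. The module $J$
corresponds to the bundle of principal parts of order $i$ of $U$.
Thus the linearized bundle $\cT$ corresponding to $T$ is attached
functorially to the smooth variety $U$.

Let $\widetilde{N}$ be the group of pairs $(\gamma,\sigma)$, where
$\gamma \in N(k)$ and $\sigma$ is an automorphism of $\bar{\eta}$ lifting
the action of $\gamma$ on $\eta$. It surjects onto $N(k)$ and acts on
$U$ by semi-linear automorphisms which normalize the action of $\bar{G}$.
So each element of $\widetilde{N}$ induces an exact self-equivalence of
the category of linearized bundles, which preserves ranks and the
isomorphism class of $\cT$. By the Jordan--H\"older theorem, it permutes
the composition factors of rank one of $\cT$. These span
$\Pic(U)_{\bQ}$. Hence $\widetilde{N}$ acts on this space with a kernel
of finite index; let $N_1$ be the image of this kernel in $N(k)$.

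For $\gamma \in N_1$, a positive multiple of $\gamma^* D - D$ is trivial
on $U$, and hence on $U_{\eta} \otimes_K K'$ for some finite extension
$K'/K$. Taking norms, a further multiple is trivial on $U_{\eta}$.
This is the assertion.
\end{proof}

\medskip \noindent
{\bf Step 3.} We give two criteria for a class to descend to $Y$.

Since $f$ is equidimensional, each prime divisor of $X'$ either
dominates $Y$ or maps onto a prime divisor of $Y$; in the latter case
we call it \emph{vertical}. Also, the complement of
$f^{-1}(Y_{\rm reg})$ has codimension at least $2$, so that Weil
divisors of $Y$ can be pulled back to $X'$.

For line bundles $L_0, \ldots, L_d$ on $X'$, consider the following
elementary version of Deligne's pairing:
\[ \langle L_0, \ldots, L_d \rangle :=
f_* \big( c_1(L_0) \cdots c_1(L_d) \cap [X'] \big) \in \Cl(Y). \]
This class lies in $\Pic(Y)$. Indeed, by multilinearity we may assume
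that the $L_i$ are very ample. Given $y \in Y(k)$, there are divisors
$D_i \in |L_i|$ having no common point on the $d$-dimensional fiber
$f^{-1}(y)$. The class is then represented by a divisor supported on
$f(D_0 \cap \cdots \cap D_d)$, which avoids $y$. So it is locally
principal.

We extend the pairing to $\Pic(X')_{\bQ}$. The projection formula gives
\begin{equation}\label{eqn:proj}
\langle f^* B, L_1, \ldots, L_d \rangle =
(L_1 \cdots L_d \cdot X'_{\eta}) \, B.
\end{equation}
This can be checked over $Y_{\rm reg}$, and hence holds for every
$B \in \Cl(Y)_{\bQ}$ such that $f^* B$ is $\bQ$-Cartier.

\begin{lemma}\label{lem:descent}
Let $D \in \Pic(X')_{\bQ}$. Then $D \in f^* \Pic(Y)_{\bQ}$ in each of
the following cases:
\begin{enumerate}
\item[{\rm (i)}] $D \in f^* \Cl(Y)_{\bQ}$;
\item[{\rm (ii)}] $D$ has degree $0$ on every curve contracted by $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
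(i) Apply (\ref{eqn:proj}) with $L_1, \ldots, L_d$ ample.

(ii) By specialization of curves, $D$ is numerically trivial on
$X'_{\bar{\eta}}$, and hence on its normalization $F$. The normal
projective variety $F$ is dominated by $G_{\bar{K}}$. So its Albanese
variety is trivial, as is the dual abelian variety
$\Pic^0(F)_{\rm red}$. Therefore, every numerically trivial line bundle
on $F$ is torsion. The finite morphism $F \to X'_{\bar{\eta}}$ and a
trivialization of a multiple of $D$ on $F$ are defined over a finite
extension of $K$. As $X'_{\eta}$ is normal, we may take norms
\cite[6.5]{EGA}, and we find that a positive multiple of $D$ is trivial
on $X'_{\eta}$.

So $D$ is represented by a vertical $\bQ$-divisor. Write it as
$f^* B + D'$, where $D'$ is effective and, for each prime divisor
$P \subset Y$, some component of $f^* P$ does not occur in $D'$.
Over $Y_{\rm reg}$, the divisor $D'$ is $\bQ$-Cartier, effective, and of
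degree $0$ on all contracted curves. Since the fibers are connected,
its support contains every fiber over $Y_{\rm reg}$ that it meets.
In view of the choice of $B$, this forces $D' = 0$. Now apply (i).
\end{proof}

\medskip \noindent
{\bf Step 4.} The group $N$ acts on $R := \Num(X'/Y)_{\bQ}$ through
a finite group.

\begin{proof}
By Lemma \ref{lem:descent}, we have
\begin{equation}\label{eqn:R}
R = \Pic(X')_{\bQ}/f^* \Pic(Y)_{\bQ} \subset
\Cl(X')_{\bQ}/f^* \Cl(Y)_{\bQ}.
\end{equation}
Let $\Sigma$ consist of the prime divisors which dominate $Y$ and are
disjoint from $U_{\eta}$, together with the components of those $f^* P$
whose support is reducible. This set is $N(k)$-stable, and it is finite
since $X'_{\eta}$ is geometrically irreducible. Every other prime
divisor disjoint from $U_{\eta}$ is a rational multiple of some $f^* P$.

The elements $\gamma \in N_1$ which fix every member of $\Sigma$ form a
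subgroup of finite index of $N(k)$. By Lemma \ref{lem:jets}, they satisfy
$(\gamma^* - 1)^2 = 0$ on the right-hand side of (\ref{eqn:R}).
If $L \in R$ is $f$-ample, then so is
\[ (\gamma^*)^m L = L + m \, (\gamma^* L - L) \]
for every $m \in \bZ$. Thus $\gamma^* L - L$ has degree $0$ on all
contracted curves, i.e., $\gamma^* L = L$. As the $f$-ample classes span
$R$, we see that $\gamma$ acts trivially.
\end{proof}

\medskip \noindent
{\bf Step 5.} We complete the proof of Theorem \ref{thm:rel}.
By averaging, $R$ contains an $N$-fixed $f$-ample class. Let
$L \in \Pic(X')_{\bQ}$ be a lift of it, and
$e := (L^d \cdot X'_{\eta}) > 0$. By (\ref{eqn:proj}), we have
\[ \langle L + f^* B, \ldots, L + f^* B \rangle =
\langle L, \ldots, L \rangle + (d+1) \, e \, B \]
for all $B \in \Pic(Y)_{\bQ}$. So our class has exactly one lift $M$
such that
\begin{equation}\label{eqn:norm}
\langle M, \ldots, M \rangle = 0.
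\end{equation}
Being unique, $M$ is fixed by $N$. This proves (i).

The map $D \mapsto e^{-1} \langle D, M, \ldots, M \rangle$ is an
equivariant left inverse of $f^* : \Pic(Y)_{\bQ} \to \Pic(X')_{\bQ}$.
Its kernel $W$ is an $N$-stable complement to $f^* \Pic(Y)_{\bQ}$, and
maps isomorphically onto $R$. This proves (ii). It also yields
\begin{equation}\label{eqn:split}
\Num(X')_{\bQ} = f^* \Num(Y)_{\bQ} \oplus W.
\end{equation}
So the kernel of the action of $\pi_0(N)$ on $\Num(Y)$ acts on
$\Num(X')$ through a finite group. The same holds on the sublattice
$g^* \Num(X)$. Hence this kernel has a subgroup of finite index which
consists of components of $N$ acting trivially on $\Num(X)$. Such
components lie in an algebraic subgroup of $\Aut(X)$, and so there are
finitely many of them. This proves (iii).

\begin{remark}\label{rem:index}
The image of $\pi_0 \Aut(X)$ in $\pi_0 \Aut(Y)$ may be infinite and of
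infinite index. For example, let $Y = E \times E$ where $E$ is an elliptic
curve, let $L$ be the line bundle of a fiber of the first projection,
and $X = \bP(\cO_Y \oplus L)$. By the Krull--Schmidt theorem,
$\gamma \in \Aut(Y)$ lifts to $X$ if and only if $\gamma^* L = \pm L$.
So Theorem \ref{thm:two} does not follow formally from Theorem
\ref{thm:rel} and the case of surfaces.
\end{remark}

\section{Proofs of Theorem \ref{thm:two} and Corollary \ref{cor:bounds}}
\label{sec:two}

In this section, $G$ is the largest connected linear algebraic subgroup
of $\Gamma := \Aut(X)$, so that $N = \Gamma$. We begin with Theorem
\ref{thm:two}. By Theorem \ref{thm:rel}, we may assume that $c(X) = 2$.
The assumption on $k$ will not be used until Step 4.

\medskip \noindent
{\bf Step 1.} We set up the action on hyperbolic space.

Take a good model. The surface $Y$ is resolved by finitely many
normalized blow-ups of the reduced singular locus \cite{Lipman}, and the
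action of $\Gamma$ lifts at each stage. Let $S \to Y$ be the resulting
desingularization. Replacing $X'$ with the normalization of the graph of
$X' \dashrightarrow S$ does not increase the dimension of fibers.
So we obtain a good model
\[ X \stackrel{g}{\longleftarrow} X' \stackrel{f}{\longrightarrow} S \]
with $S$ smooth. Let $M$ and $W$ be as in Step 5 of Section
\ref{sec:rel}.

Let $V := \Num(S)_{\bR}$, and let $\bH$ be the component of
$\{ v \in V ~\vert~ v^2 = 1 \}$ which meets the ample cone. By the Hodge
index theorem, this is a real hyperbolic space, with
$\cosh {\rm dist}(v,w) = v \cdot w$. Let $\Lambda$ be the group of
isometries of the lattice $\Num(S)$ which preserve $\bH$, and
$\Delta \subset \Lambda$ the image of $\Gamma$. By Theorem \ref{thm:rel},
$\Delta$ is the quotient of $\pi_0 \Aut(X)$ by a finite group.

We have to show that $\Delta$ is geometrically finite. This means that
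each of its limit points is either conical or a bounded parabolic fixed
point. Such a group is finitely presented and has finitely many conjugacy
classes of finite subgroups (see \cite{Bo93, Bo95}), and both properties
pass to extensions with finite kernel. Elementary discrete groups are
geometrically finite, so we assume that $\Delta$ is non-elementary.

The arithmetic group $\Lambda$ then has finite covolume in $\bH$. So there
is a $\Lambda$-stable, locally finite, possibly empty family of open
horoballs with disjoint closures, such that $\Lambda$ acts cocompactly
on the complement $\bH_0$ of their union. Choose a very ample line bundle
$A_0$ on $S$, and let $a \in \bH$ be proportional to its class. Denote by
$\Omega \subset \bH$ the closed convex hull of the orbit $\Delta \cdot a$,
and put
\[ \Omega_0 := \Omega \cap \bH_0. \]
All classes in $\Omega$ are nef. Our goal is to prove that $\Delta$ acts
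cocompactly on $\Omega_0$.

Each $v \in \bH$ defines a Euclidean norm on $V$ by
\[ \Vert x \Vert_v^2 := 2 (x \cdot v)^2 - x^2, \]
and we have $\Vert v \Vert_v = 1$ and
$|x \cdot y| \leq \Vert x \Vert_v \Vert y \Vert_v$. The points of the
geodesic segment $[v,w]$ are of the form $\alpha v + \beta w$ with
$\alpha, \beta \geq 0$ and $\alpha + \beta \leq 1$. Hence for $x \in V$
and $\mu \geq 0$,
\begin{equation}\label{eqn:convex}
x \cdot v \leq \mu \text{ for all } v \in \Delta \cdot a
\quad \Longrightarrow \quad
x \cdot v \leq \mu \text{ for all } v \in \Omega.
\end{equation}
This applies to $\pm K_S$, since the canonical class $K_S$ is fixed by
$\Delta$. So there is a constant $C_0$ such that
$\Vert K_S \Vert_v \leq C_0$ for all $v \in \Omega$.

In what follows, \emph{bounded} means bounded independently of
$v \in \Omega_0$.

\medskip \noindent
{\bf Step 2.} For each $v \in \Omega_0$, there is a class
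$A_v \in \Num(S)$ such that $\Vert A_v \Vert_v$ is bounded and every line
bundle in this class is very ample.

\begin{proof}
The difficulty is that $v$ may be arbitrarily close to the boundary of
the nef cone. Let $Z \subset S$ be an integral curve. The adjunction
formula gives $Z^2 + K_S \cdot Z \geq -2$, and hence
\[ \Vert Z \Vert_v^2 = 2 (v \cdot Z)^2 - Z^2 \leq
2 (v \cdot Z)^2 + 2 + C_0 \Vert Z \Vert_v. \]
As $v \cdot Z \geq 0$, there is a constant $C_1$, depending only on
$C_0$, such that
\begin{equation}\label{eqn:curves}
\Vert Z \Vert_v \leq C_1 \max(1, v \cdot Z).
\end{equation}

Next, there is a constant $C_2$ such that for all $v \in \bH_0$:
\begin{enumerate}
\item[(a)] every point of $V$ is at $\Vert \cdot \Vert_v$-distance at
most $C_2$ from $\Num(S)$;
\item[(b)] if a set $\Phi \subset \Num(S)$ consists of vectors $z$ with
$\Vert z \Vert_v \leq C_1$, and some linear form is positive on $\Phi$,
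then there exists $b \in V$ with $\Vert b \Vert_v \leq C_2$ and
$b \cdot z \geq 1$ for all $z \in \Phi$.
\end{enumerate}
Indeed, both statements are invariant under $\Lambda$, so we may assume
that $v$ lies in a fixed compact set. The norms $\Vert \cdot \Vert_v$
are then uniformly equivalent. This gives (a), and shows that only
finitely many sets $\Phi$ occur in (b), whence (b).

Let $v \in \Omega_0$. By (\ref{eqn:curves}) and the existence of an ample
class, (b) applies to the set of classes of integral curves $Z$ with
$v \cdot Z \leq 1$. Let $b$ be the resulting vector. Put
$s := C_1 C_2 + 1$ and $C_3 := (s+1) C_2$, and fix
$t > C_3 \max(C_1,3)$. By (a), there is an integral class
\[ A = t v + s b + x \quad \text{with} \quad \Vert x \Vert_v \leq C_2. \]
Note that $\Vert s b + x \Vert_v \leq C_3$. For an integral curve $Z$,
(\ref{eqn:curves}) yields
\[ A \cdot Z \geq
\begin{cases}
s - C_1 C_2 > 0 & \text{if } v \cdot Z \leq 1, \\
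(t - C_1 C_3) \, (v \cdot Z) > 0 & \text{if } v \cdot Z > 1.
\end{cases} \]
Also, $A^2 \geq t^2 - 2 t C_3 - C_3^2 > 0$. So $A$ is ample by the
Nakai--Moishezon criterion, and $\Vert A \Vert_v \leq t + C_3$.

In particular, the integers $A^2$ and $K_S \cdot A$ are bounded, so that
only finitely many Hilbert polynomials occur. By a theorem of Matsusaka
and Mumford \cite{MM}, valid in all characteristics, an ample line bundle
on a smooth projective surface becomes very ample after multiplication
by a positive integer depending only on its Hilbert polynomial. So we
may take $A_v = m A$ with $m$ independent of $v$.
\end{proof}

We use the same symbol $A_v$ for a line bundle in this class. The
estimates of the next step do not depend on its choice.

\medskip \noindent
{\bf Step 3.} Replace $M$ with a line bundle representing a large
multiple of it, and put $\cE := f_* M$. This is a torsion-free sheaf on
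$S$, of some rank $r$, and we may assume that $f^* \cE \to M$ is surjective
and defines a closed immersion $X' \to \bP(\cE)$. We show that $\cE$ has
bounded regularity with respect to $A_v$.

\begin{lemma}\label{lem:slope}
There exists $\mu \geq 0$ such that $c_1(\cF) \cdot v \leq \mu$ for all
$v \in \Omega$ and all coherent subsheaves $\cF$ of $\cE$ or of
$\cE^{\vee}$.
\end{lemma}

\begin{proof}
The line bundles $\gamma^* M$, where $\gamma \in \Gamma$, are numerically
equivalent, and hence form a bounded family \cite[Thm.~4.6]{Kleiman}.
By generic base change and Noetherian induction, the sheaves
$\gamma^* \cE \simeq f_* \gamma^* M$ form a bounded family as well, and so
do their duals. So there is an integer $m \geq 0$ such that all
$(\gamma^* \cE)(m A_0)$ and $(\gamma^* \cE^{\vee})(m A_0)$ are globally
generated. Dualizing, each of $\gamma^* \cE$ and $\gamma^* \cE^{\vee}$
embeds into a direct sum of copies of $\cO_S(m A_0)$. If $\cF$ has rank
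$j$, it follows that $j m A_0 - c_1(\gamma^* \cF)$ is effective. Thus,
$c_1(\gamma^* \cF) \cdot a \leq r m (A_0 \cdot a) =: \mu$ for all
$\gamma$. We conclude by (\ref{eqn:convex}).
\end{proof}

This estimate concerns the nef class $v$, and gives no direct control
of slopes with respect to $A_v$. But it does control spaces of sections.

\begin{lemma}\label{lem:sections}
For every $C \geq 0$ there exists $C'$ such that $h^0(\cE(L)) \leq C'$ and
$h^0(\cE^{\vee}(L)) \leq C'$ whenever the line bundle $L$ satisfies
$L \cdot v \leq C$ for some $v \in \Omega_0$.
\end{lemma}

\begin{proof}
Let $\cF$ be the subsheaf of $\cE(L)$, or of $\cE^{\vee}(L)$, generated by
the global sections. We may assume that its rank $j$ is positive. Choose
sections $s_1, \ldots, s_j$ which form a basis of $\cF$ at the generic
point. By Cramer's rule, the map
\[ H^0(\cF) \longrightarrow H^0(\det \cF)^{\oplus j}, \quad
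s \longmapsto (s_1 \wedge \cdots \wedge s_{i-1} \wedge s \wedge s_{i+1}
\wedge \cdots \wedge s_j)_{1 \leq i \leq j} \]
is injective. So $h^0(\cF) \leq r \, h^0(D)$, where $D$ denotes the moving
part of the non-empty linear system $|\det \cF|$. Since $v$ is nef,
Lemma \ref{lem:slope} gives
\[ 0 \leq D \cdot v \leq c_1(\cF) \cdot v \leq \mu + r C. \]
Also, $D^2 \geq 0$, and hence
$\Vert D \Vert_v \leq \sqrt{2} \, (\mu + r C)$. So $D \cdot A_v$ is
bounded. As $A_v$ is very ample, a member of $|D|$ has multiplicity at
most $D \cdot A_v$ at any point. Therefore,
$h^0(D) \leq \binom{D \cdot A_v + 2}{2}$.
\end{proof}

\begin{lemma}\label{lem:regular}
There is an integer $t \geq 0$ such that for all $v \in \Omega_0$, the
sheaf $\cE(t A_v)$ is globally generated.
\end{lemma}

\begin{proof}
Write $A = A_v$. Since $h^0(A) \leq A^2 + 2$ is bounded, we may use $A$ to
view $\cE$ as a sheaf on a fixed projective space. By Riemann--Roch, its
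Hilbert polynomial is
\[ \chi(\cE(mA)) = \chi(\cE) +
m \left( c_1(\cE) - \frac{r}{2} K_S \right) \cdot A +
\frac{r m^2}{2} A^2. \]
Lemma \ref{lem:slope} gives $|c_1(\cE) \cdot v| \leq \mu$, so that
$\Vert c_1(\cE) \Vert_v$ and $c_1(\cE) \cdot A$ are bounded. Thus, only
finitely many Hilbert polynomials occur.

We use Kleiman's criterion: a family of coherent sheaves on a projective
space with fixed Hilbert polynomial is bounded if each member has a
regular sequence of hyperplanes, of length the dimension of its support,
such that the sheaf and its successive restrictions have uniformly
bounded $h^0$ (see \cite[Thm.~1.13]{Kleiman} or \cite[Thm.~1.7.8]{HL}).

By Lemma \ref{lem:sections} and Serre duality, the numbers
\[ h^0(\cE(-A)) \quad \text{and} \quad
h^2(\cE(-A)) = h^0(\cE^{\vee}(K_S + A)) \]
are bounded. So is $\chi(\cE(-A))$, and hence so is $h^1(\cE(-A))$.
Let $Z, Z' \in |A|$ be general; they avoid the finitely many points at
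which $\cE$ is not locally free. Then
\[ h^0(\cE\vert_Z) \leq h^0(\cE) + h^1(\cE(-A)) \quad \text{and} \quad
h^0(\cE\vert_{Z \cap Z'}) = r A^2 \]
are bounded. So our sheaves form a bounded family, and Serre's theorem
holds for them with a uniform twist.
\end{proof}

\medskip \noindent
{\bf Step 4.} Let $\widetilde{\Gamma}$ be the group of those automorphisms
of $X'$ which descend to $S$ and fix the class of $M$ in $\Pic(X')_{\bQ}$.
It contains $\Gamma$ and acts on $\bH$. There is a compact set
$Q \subset \bH$ such that $\Omega_0 \subset \widetilde{\Gamma} \cdot Q$.

\begin{proof}
Choose a finite field $\bF_q$ and models over $\bF_q$ of $X'$, $S$, $f$,
$M$, and of finitely many line bundles generating $\Num(S)$. We may
then assume that every $A_v$ is defined over $\bF_q$.

By Lemma \ref{lem:regular}, the complete linear systems
$|M + t f^* A_v|$ and $|f^* A_v|$ define a closed immersion
\[ \iota_v : X' \longrightarrow \bP^{m_1} \times \bP^{m_2} \]
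over $\bF_q$. Its second component is the composition of $f$ with the
embedding of $S$ by $|A_v|$. The integer $m_2$ is bounded, and so is
$m_1 = h^0(\cE(t A_v)) - 1$ by Lemma \ref{lem:sections}.
Let $n := \dim(X) = d + 2$. By (\ref{eqn:norm}) we have
$M^{n-1} \cdot f^* A_v = 0$. So the degree of $\iota_v(X')$ in the Segre
embedding is
\[ (M + (t+1) f^* A_v)^n = M^n +
\binom{n}{2} (t+1)^2 \, (M^d \cdot X'_{\eta}) \, A_v^2, \]
which is bounded. A subvariety of degree at most $\delta$ of a projective
space is the zero set of the forms of degree $\delta$ which vanish on it.
Hence only finitely many such subvarieties are defined over $\bF_q$.

So there are $v_1, \ldots, v_l \in \Omega_0$ such that each $\iota_v$ has
the same target and image as some $\iota_{v_i}$. Then
$\varphi := \iota_{v_i}^{-1} \circ \iota_v$ is an automorphism of $X'$
which descends to $S$. It satisfies $\varphi^* A_{v_i} = A_v$ and
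$\varphi^*(M + t f^* A_{v_i}) = M + t f^* A_v$, so that
$\varphi \in \widetilde{\Gamma}$. Moreover,
\[ A_{v_i} \cdot (\varphi^*)^{-1} v = A_v \cdot v \leq \Vert A_v \Vert_v \]
is bounded. Since $A_{v_i}$ is ample, this confines $(\varphi^*)^{-1} v$
to one of $l$ fixed closed balls of $\bH$. Let $Q$ be their union.
\end{proof}

\medskip \noindent
{\bf Step 5.} The group $\Delta$ acts cocompactly on $\Omega_0$.

\begin{proof}
We have to descend from $X'$ to $X$. Let $j$ be the rank of $\Num(X)$,
and $\xi \in \bigwedge^j \Num(X')$ the wedge product of a basis of
$g^* \Num(X)$. Every element of $\Gamma$ sends $\xi$ to $\pm \xi$.
Conversely, assume that $\varphi \in \widetilde{\Gamma}$ fixes $\xi$.
Then it preserves the subspace $g^* \Num(X)_{\bQ}$. So it permutes the
curves orthogonal to this subspace, which are exactly the curves
contracted by $g$. As $g_* \cO_{X'} = \cO_X$, the rigidity lemma shows
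that $\varphi$ and $\varphi^{-1}$ descend to $X$. Thus,
$\varphi \in \Gamma$.

The group $\widetilde{\Gamma}$ preserves the decomposition
$\Num(X')_{\bR} = V \oplus W_{\bR}$ of (\ref{eqn:split}), as $W$ is defined
in terms of $f$ and $M$. In $W_{\bR} \simeq \Num(X'/S)_{\bR}$, it preserves
the relative nef cone, which contains no line, and the interior point
$M$ of this cone. So it acts on $W_{\bR}$ through a bounded group, and we
may choose an invariant Euclidean norm on this space. Taking orthogonal
sums and exterior powers, we extend $\Vert \cdot \Vert_v$ to
$\bigwedge^j \Num(X')_{\bR}$. Then
\[ \Vert \varphi^* \zeta \Vert_{\varphi^* v} = \Vert \zeta \Vert_v \]
for all $\varphi \in \widetilde{\Gamma}$, all $v \in \bH$ and all $\zeta$.
In particular, the function $v \mapsto \Vert \xi \Vert_v^2$ is
$\Delta$-invariant.

This function is convex. Indeed, let
$v(\tau) = \cosh(\tau) e_0 + \sinh(\tau) e_1$ be a geodesic. Complete
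$e_0 + e_1$, $e_0 - e_1$ by an orthonormal basis of
$\langle e_0, e_1 \rangle^{\perp} \oplus W_{\bR}$. The resulting basis is
orthogonal for all the norms $\Vert \cdot \Vert_{v(\tau)}$, and its
vectors have squared lengths $2 e^{-2\tau}, 2 e^{2\tau}, 1, \ldots, 1$.
So $\Vert \xi \Vert^2_{v(\tau)}$ is a non-negative combination of
$e^{-2\tau}$, $1$ and $e^{2\tau}$. It follows that
$\Vert \xi \Vert_v \leq \Vert \xi \Vert_a$ for all $v \in \Omega$.

By Step 4, we may write each $v \in \Omega_0$ as $\varphi_v^* v'$, where
$\varphi_v \in \widetilde{\Gamma}$ and $v' \in Q$. The integral vector
$\xi_v := (\varphi_v^*)^{-1} \xi$ satisfies
$\Vert \xi_v \Vert_{v'} \leq \Vert \xi \Vert_a$. Since $Q$ is compact,
it takes finitely many values, say $\xi_{w_1}, \ldots, \xi_{w_m}$.
If $\xi_v = \xi_{w_i}$, then $\varphi_v^* (\varphi_{w_i}^*)^{-1}$ fixes
$\xi$, and hence comes from $\Gamma$. So
$v \in \Delta \cdot \varphi_{w_i}^* Q$. Thus, the closed $\Delta$-stable
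set $\Omega_0$ is covered by the $\Delta$-translates of a compact set.
\end{proof}

\medskip \noindent
{\bf Step 6.} We complete the proof of Theorem \ref{thm:two}.
Let $\mathcal{L}$ be the limit set of $\Delta$, and $z \in \mathcal{L}$.
The geodesic ray from $a$ to $z$ lies in $\Omega$. If it meets $\bH_0$ at
arbitrarily large times, then by Step 5 it is at bounded distance from
$\Delta \cdot a$ at all these times. So $z$ is a conical limit point.

Otherwise, the ray eventually stays in one of the chosen horoballs $B$,
which must be centered at $z$. Let $\Delta_B \subset \Delta$ be its
stabilizer. We have $\Omega \cap \partial B \subset \Omega_0$, and a compact
set meets only finitely many translates of $\partial B$. So Step 5
implies that $\Delta_B$ acts cocompactly on $\Omega \cap \partial B$.
For $z' \in \mathcal{L} \setminus \{ z \}$, the geodesic from $z'$ to $z$
lies in $\Omega$ and meets $\partial B$ in a unique point. This identifies
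$\mathcal{L} \setminus \{ z \}$ equivariantly with a closed subset of
$\Omega \cap \partial B$. Hence $\Delta_B$ acts cocompactly on
$\mathcal{L} \setminus \{ z \}$. The latter set is not compact, since the
limit set of a non-elementary group has no isolated point. So $\Delta_B$
is infinite. As it preserves a horosphere centered at $z$, this point is
a bounded parabolic fixed point. Thus $\Delta$ is geometrically finite,
as required.

\medskip \noindent
{\bf Proof of Corollary \ref{cor:bounds}.}
Take a good model $X \leftarrow X' \to Y$ and a functorial
desingularization $\widetilde{Y} \to Y$. Then $\Aut(X)$ acts on the
projective manifold $\widetilde{Y}$, of dimension $c(X)$.

(i) In view of (\ref{eqn:split}), every eigenvalue of an automorphism on
$\Num(X)$ is a root of unity or an eigenvalue on
$\Num(Y) \subset \Num(\widetilde{Y})$. So every non-trivial element of
$\bZ^r$ has positive entropy on $\widetilde{Y}$. By \cite{DS}, a
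commutative group with this property has rank at most
$\dim(\widetilde{Y}) - 1$.

(ii) By Theorem \ref{thm:rel} (iii), our group acts on
$\Num(\widetilde{Y})$ with infinite image. But if a lattice in a simple
Lie group of real rank $\rho \geq 2$ acts holomorphically on a compact
K\"ahler manifold with infinite image in cohomology, then this manifold
has dimension at least $\rho + 1$ (see \cite{Cantat, CZ}). Here
$\rho = m - 1$, and hence $m \leq c(X)$.

\end{document}
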